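# Dynamics of a critical Caffarelli–Kohn–Nirenberg equation: the least energy that does not disperse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Schrödinger equation
$$i\partial_tv+\Delta v+\mu|x|^{-2}v+\beta|x|^{-hq}|v|^{q-2}v+|x|^{-hp}|v|^{p-2}v=0\qquad\text{in }\mathbb R^N,$$
whose standing waves are the normalized solutions of a critical Caffarelli–Kohn–Nirenberg problem. Here $N\ge3$, $\mu$ is any number below the Hardy constant, $0<h<1$, $p$ is the critical exponent, $2<q<p$ and $\beta>0$. We prove well-posedness in $H^1$ in this whole range. Our main result concerns solutions that stay bounded in $H^1$, with no symmetry and no restriction on the energy. A blow-up in finite time removes at least the energy of a Caffarelli–Kohn–Nirenberg extremal. If $q$ is mass-supercritical, a global solution either scatters or, once its free wave is subtracted, keeps an energy no smaller than the normalized ground state level of its remaining mass. In the case of equality, a ground state or a concentrating extremal emerges along a sequence of times. We deduce a dichotomy between global boundedness and blow-up below the mountain-pass level, in all three regimes of $q$, together with the stability of local minimizers and the strong instability of mountain-pass solutions.

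**Keywords:** Normalized solutions; Caffarelli–Kohn–Nirenberg inequality; inverse-square potential; scattering; blow-up; orbital stability.

**2020 Mathematics Subject Classification:** 35Q55, 35B40, 35B44, 35B33, 35B35.

## 1. Introduction

This paper concerns the long-time behavior of solutions of
$$i\partial_tv+\Delta v+\frac{\mu}{|x|^2}v+\beta\frac{|v|^{q-2}v}{|x|^{hq}}+\frac{|v|^{p-2}v}{|x|^{hp}}=0,\qquad v(0)=v_0\in H^1(\mathbb R^N;\mathbb C).\tag{1.1}$$
Throughout, $N\ge3$, $a<\frac{N-2}2$, $a<b<a+1$, and
$$\mu=a(N-2-a),\quad h=b-a,\quad d=1-h,\quad p=\frac{2N}{N-2d},\quad 2<q<p,\quad\beta>0.$$
Thus $\mu$ takes every value below the Hardy constant, and $hp$ every value in $(0,2)$.

A function $v=e^{-i\lambda t}|x|^{-a}u(x)$ solves the equation in (1.1) exactly when
$$-\operatorname{div}(|x|^{-2a}\nabla u)=\lambda|x|^{-2a}u+\beta|x|^{-bq}|u|^{q-2}u+|x|^{-bp}|u|^{p-2}u.$$
Rai and Goel [22] studied this problem with prescribed mass, for $a>0$. Let $q_c=\frac{2N+4}{N+2h}$ be the mass-critical exponent. For $q<q_c$ and small $\beta$, they found a local minimizer and a mountain-pass solution. For $q\ge q_c$, they found ground states above a threshold coupling $\beta_0$, and determined when $\beta_0>0$. Below $\beta_0$, the ground state level equals the energy $\mathcal T$ of a Caffarelli–Kohn–Nirenberg extremal and is not attained. In [22] the evolution equation serves only as motivation. We ask what these levels mean for its solutions.

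For $a=b=0$, this question has accompanied the theory of normalized solutions since Cazenave and Lions [4]; see Soave [23] and Jeanjean, Jendrej, Le and Visciglia [14]. For the critical power alone, scattering below the ground state is due to Kenig and Merle [17] for radial data. For general data it is due to Killip and Visan [19], Dodson [6], and Su and Zhao [25]. A lower-order power is added in [1].

With singular coefficients, even the local theory has been restricted.

- For $N=3$ and $h=0$, Killip, Miao, Visan, Zhang and Zheng [18] require $\mu<\frac14-\frac1{25}$, which they identify as the limit of the usual Strichartz method.
- For $\mu=0$ and the critical term alone, Guzmán and Murphy [11] and Guzmán and Xu [12] prove scattering below the ground state for $N\le5$ and part of the range of $hp$. Yang, Zhang and Liu [28] treat the defocusing equation for $hp<\min\{2,\frac N2\}$.
- With both singularities, Jang, An and Kim [13] prove local well-posedness for $hp<\frac4N$ and $\frac{N-2}2-a>\frac{N-2}{N+2-2hp}$. For $N\ge4$, this excludes every case in which $\beta_0>0$.

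Majdoub and Saanouni [20] relate normalized ground states to dynamical thresholds for a single energy-subcritical power with an inverse-square potential. We know of no scattering or stability result for (1.1) itself.

We first prove that (1.1) is well posed for all parameters (Theorem 2.1). Our main result, Theorem 2.2, applies to solutions of arbitrary energy that stay bounded in $H^1$. It says that the part of such a solution which concentrates in finite time carries energy at least $\mathcal T$. For $q>q_c$, it also says that the part of a global solution which fails to disperse has energy at least the normalized ground state level. So the flow obeys the same alternative as the Palais–Smale sequences of [22, Proposition 3.1]. Threshold and stability theorems follow (Theorems 2.3 and 2.4).

Energy drops of this kind are classical for the harmonic map flow [24]. For the radial energy-critical wave equation, they follow from soliton resolution [9]. For Schrödinger equations, the closest results we know are the concentration of kinetic energy in [17, 19] and the scattering criterion of Duyckaerts and Roudenko [10], all without singular coefficients.

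There are two main difficulties. The first is that the restrictions above arise when the nonlinearity is differentiated in $x$. We work instead with the differences $v(t+\tau)-v(t)$. They obey a scale-invariant $L^2$ bound and solve a linear equation with a potential in $L^{N/2,\infty}$. This leads to a Liouville argument which shows that a solution can concentrate only if it was already large in the recent past (Proposition 3.1). That proposition replaces both the contraction argument and the nonlinear profile decomposition.

The second difficulty is that the virial identity has no sign at large energy. We use only its time average. It forces the localized part of the solution to return to the Pohozaev set, where the variational bound applies.

Several ideas come from earlier work. Trading space regularity for time regularity goes back to Kato [15]. Uniqueness by the endpoint Strichartz estimate is as in [5, Section 16]. Extracting the free wave and using the absence of incoming waves follow Tao [26, 27]. Combining an averaged virial estimate with a scattering criterion follows Dodson and Murphy [7].

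Section 2 states the results. Section 3 proves the compactness proposition, and Section 4 solves the Cauchy problem. Section 5 proves Theorem 2.2, and Section 6 proves Theorems 2.3 and 2.4. Appendix A justifies the virial identity.

## 2. Functional framework and main results

Let $H=-\Delta-\mu|x|^{-2}$ be the self-adjoint operator with form domain $H^1$, and put
$$M(f)=\|f\|_2^2,\quad A(f)=\langle Hf,f\rangle,\quad B(f)=\||x|^{-h}f\|_q^q,\quad\|f\|_Y=\||x|^{-h}f\|_p.$$
By Hardy's inequality, $A(f)$ is comparable to $\|\nabla f\|_2^2$. Let $\mathcal S$ be the best constant in $\mathcal S\|f\|_Y^2\le A(f)$, and let $\mathcal T=\frac dN\mathcal S^{N/2d}$. An *extremal* is a function $U\in\dot H^1$ with $A(U)=\|U\|_Y^p=\mathcal S^{N/2d}$.

With $\delta_q=N(\frac12-\frac1q)+h$, the energy and the Pohozaev functional are
$$\mathcal E=\tfrac12A-\tfrac\beta qB-\tfrac1p\|\cdot\|_Y^p,\qquad P=A-\beta\delta_qB-\|\cdot\|_Y^p.$$
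We write $\mathcal E_0$ and $P_0$ for these functionals with $\beta=0$. Note that $q\delta_q<p$, and that $q\delta_q-2$ has the sign of $q-q_c$. We shall also use
$$I:=\mathcal E-\tfrac12P=\beta\Big(\frac{\delta_q}2-\frac1q\Big)B+\frac dN\|\cdot\|_Y^p.$$

The dilation $\sigma\star f=e^{N\sigma/2}f(e^\sigma\cdot)$ preserves $M$. The fiber map $\Phi_f(\sigma)=\mathcal E(\sigma\star f)$ satisfies $\Phi_f'(0)=P(f)$ and $\Phi_f(-\infty)=0$. The dilation $D_\lambda f=\lambda^{(N-2)/2}f(\lambda\,\cdot)$ preserves $A$ and $\|\cdot\|_Y$, while
$$M(D_\lambda f)=\lambda^{-2}M(f),\qquad B(D_\lambda f)=\lambda^{-\kappa}B(f),\qquad\kappa=N(1-q/p)>0.\tag{2.1}$$
Define
$$\ell(\rho)=\inf_{M(f)=\rho^2}\ \sup_{\sigma\in\mathbb R}\Phi_f(\sigma)\quad(\rho>0),\qquad\ell(0)=\mathcal T.$$
Dropping the term $B$ shows that $\ell\le\mathcal T$, and (2.1) shows that $\ell$ is nonincreasing. For $q\ge q_c$, a *ground state* of mass $\rho^2$ is a function $Q$ with $M(Q)=\rho^2$, $P(Q)=0$ and $\mathcal E(Q)=\ell(\rho)$.

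For $a>0$, Schwarz symmetrization of $|f|$ increases neither $A(f)$ nor $\Phi_f$ [22, Lemma A.4]. Hence $\ell(\rho)$ is the ground state level of [22] if $q\ge q_c$, and the level of their mountain-pass solution if $q<q_c$.

**Theorem 2.1.** *For every $v_0\in H^1$, problem (1.1) has a unique maximal solution $v\in C([0,T^*);H^1)$. It conserves $M$ and $\mathcal E$. For $T<T^*$, data near $v_0$ give solutions on $[0,T]$, which depend continuously on the data in $C([0,T];H^1)$.*

We call $v$ *bounded* if $\sup_{t<T^*}\|v(t)\|_{H^1}<\infty$. We say that $v$ *scatters* if $T^*=\infty$ and $e^{itH}v(t)$ converges in $H^1$.

**Theorem 2.2 (Main theorem).** *Let $v$ be a bounded solution.*

*(i) If $T^*<\infty$, then $v(t)$ converges in $L^2$ to some $v^*\in H^1$, and*
$$\mathcal E(v^*)\le\mathcal E(v_0)-\mathcal T.$$
*If equality holds, there are $t_n\to T^*$, $\lambda_n\to0$ and an extremal $U$ such that $v(t_n)-v^*-D_{1/\lambda_n}U\to0$ in $\dot H^1$.*

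*(ii) If $T^*=\infty$ and $q>q_c$, then $e^{itH}v(t)$ converges weakly in $H^1$ to some $v_+$. Put*
$$\rho_\infty^2=M(v_0)-M(v_+),\qquad\mathcal E_\infty=\mathcal E(v_0)-\tfrac12A(v_+).$$
*Then either $v$ scatters, or*
$$\mathcal E_\infty\ge\ell(\rho_\infty).$$
*If $\mathcal E_\infty=\ell(\rho_\infty)$, there are $t_n\to\infty$ such that one of the following holds:*

- *$v(t_n)-e^{-it_nH}v_+$ converges in $H^1$ to a ground state of mass $\rho_\infty^2$;*
- *$\ell(\rho_\infty)=\mathcal T$, and $v(t_n)-e^{-it_nH}v_+-D_{1/\lambda_n}U\to0$ in $\dot H^1$, for an extremal $U$ and some $\lambda_n\to0$.*

**Remark 2.1.** Standing waves built on ground states give equality in (ii). Suppose instead that $a>0$, $q>q_c$, $M(v_0)=\rho^2$ and $0<\beta<\beta_0$. By [22, Theorem 2.4] and (2.1), $\ell(\rho')=\mathcal T$ for all $\rho'\le\rho$, and there is no ground state of mass at most $\rho^2$. In this regime, equality in (ii) forces concentration.

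For the next two theorems we fix $\rho>0$ and assume:

**(H)** Either $q>q_c$; or $q=q_c$ and $\beta\delta_q\sup_{M=\rho^2}B/A<1$; or $q<q_c$, $a>0$ and $\beta<\beta_1$, where $\beta_1$ is the explicit constant of [22, Theorem 2.1].

We use the following facts from [22, Lemmas 3.3–3.8 and 4.1]. The statements on fiber maps rest only on the Caffarelli–Kohn–Nirenberg inequalities. They therefore hold for complex nonradial functions and, when $q\ge q_c$, for $a\le0$ too. The levels are unchanged, by symmetrization.

**(F1)** $\ell(\rho)>0$. For $M(f)=\rho^2$, the map $\Phi_f$ has a unique global maximum point $\sigma(f)$, which is continuous in $f$. If $q\ge q_c$, it is the only critical point, so $\sigma(f)$ has the sign of $P(f)$.

**(F2)** Let $q<q_c$. There is $R_0>0$ with $\frac12R_0^2>\frac1p\mathcal S^{-p/2}R_0^p$ such that $\mathcal E\ge0$ on $\{M=\rho^2,\ A=R_0^2\}$. The map $\Phi_f$ has exactly one further critical point, a local minimum $\sigma_-(f)<\sigma(f)$, and $A(\sigma_-(f)\star f)<R_0^2$. Moreover,
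$$m(\rho):=\inf\{\mathcal E(f):M(f)=\rho^2,\ A(f)<R_0^2\}\in(-\infty,0),\qquad\ell(\rho)<m(\rho)+\mathcal T.$$

**Theorem 2.3.** *Assume (H), $M(v_0)=\rho^2$ and $\mathcal E(v_0)<\ell(\rho)$. Then $\sigma(v_0)\ne0$.*

*(i) If $\sigma(v_0)>0$, then $v$ is global and bounded. If moreover $q>q_c$, then $v$ scatters.*

*(ii) If $\sigma(v_0)<0$, then $T^*<\infty$ or $v$ is unbounded. If moreover $|x|v_0\in L^2$, then $T^*<\infty$.*

**Theorem 2.4.** *Assume (H).*

*(i) If $q<q_c$, the set $\mathcal K$ of minimizers for $m(\rho)$ is nonempty, compact in $H^1$ and stable: for every $\varepsilon>0$, data sufficiently close to $\mathcal K$ give global solutions that stay within distance $\varepsilon$ of $\mathcal K$.*

*(ii) Every $Q$ with $M(Q)=\rho^2$, $\sigma(Q)=0$ and $\mathcal E(Q)=\ell(\rho)$ is a limit in $H^1$ of data that blow up in finite time. This covers the ground states for $q\ge q_c$ and the mountain-pass solution of [22] for $q<q_c$.*

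**Remark 2.2.** We do not prove scattering for $q=q_c$, nor that bounded blow-up solutions exist. In the equality cases of Theorem 2.2, we obtain convergence only along a sequence of times.

## 3. Linear estimates and compactness

### 3.1. Preliminary estimates

Let $2^*=\frac{2N}{N-2}$, let $X$ be the Lorentz space $L^{2^*,2}$, and let $\|\cdot\|_*$ be the norm of $L^{N/2,\infty}$. The Sobolev and Hölder inequalities in Lorentz spaces give $\dot H^1\subset X\subset Y$ and $\|Wf\|_{X^*}\lesssim\|W\|_*\|f\|_X$.

Miao, Su and Zheng [21, Section 1.3] proved that
$$\|e^{-itH}f\|_s\lesssim|t|^{-N(\frac12-\frac1s)}\|f\|_{s'}\qquad\text{if }2\le s<\infty\text{ and }\tfrac1s>\tfrac aN.$$
Since $\frac aN<\frac1{2^*}$, we can fix such an $s>2^*$, close to $2^*$. Then $\nu:=N(\frac12-\frac1s)>1$. For $\phi\in C_c^\infty$, interpolation and Hölder's inequality give
$$\|e^{-itH}\phi\|_X\lesssim_\phi|t|^{-1},\qquad\int W|f|\,|e^{-itH}\phi|\lesssim_\phi|t|^{-\nu}\|W\|_*\|f\|_{H^1}.\tag{3.1}$$
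In the second bound, the exponent required of $f$ lies strictly between $2$ and $2^*$. By density, $\|e^{-itH}f\|_X\to0$ as $t\to\infty$ for all $f\in H^1$.

We apply the theorem of Keel and Tao [16, Theorem 10.1] to the pair $(L^2,L^{s'})$. It shows that solutions of $i\partial_tw=Hw-G$ satisfy, on any interval containing $t_0$,
$$\|w\|_{L^\infty L^2\cap L^2X}\lesssim\|w(t_0)\|_2+\|G\|_{L^2X^*+L^1L^2}.\tag{3.2}$$

Put $V_p(f)=|x|^{-hp}|f|^{p-2}$, $V_q(f)=\beta|x|^{-hq}|f|^{q-2}$ and $V=V_p+V_q$. For $0<k\le\infty$, consider
$$i\partial_tv=Hv-F_k(v),\qquad F_k(f)=\big(\min\{V_p(f),k\}+\min\{V_q(f),k\}\big)f.\tag{E$_k$}$$
For $k=\infty$ this is (1.1), and we write $F=F_\infty$. Pointwise and uniformly in $k$,
$$|F_k(f)-F_k(g)|\lesssim(V(f)+V(g))\,|f-g|.\tag{3.3}$$
Below, $\theta$ denotes various positive exponents.

**Lemma 3.1.** *(i) $\|V_p(f)\|_*\lesssim\|f\|_Y^{p-2}$. On bounded subsets of $Y$, $\|(V_q(f)-K)_+\|_*\lesssim K^{-\theta}$ for all $K>0$.*

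*(ii) On bounded subsets of $L^2\cap Y$, $B(f)\lesssim\|f\|_Y^\theta$. If $q>q_c$, then also $\|V_q(f)\|_*\lesssim\|f\|_Y^\theta$.*

*(iii) If $f_n\rightharpoonup0$ in $H^1$, then $B(f_n)\to0$.*

*Proof.* Let $z=|x|^{-h}f$. Then $V_p=|x|^{-2h}|z|^{p-2}$ and $V_q=\beta|x|^{-2h}|z|^{q-2}$, with $|x|^{-2h}\in L^{N/2h,\infty}$.

(i) The first bound is Hölder's inequality, since $\frac p{p-2}=\frac N{2d}$. Likewise, $V_q$ is bounded in $L^{m,\infty}$ for some $m\in(\frac N2,\infty)$. Thus, for $y>0$, the set $\{V_q>K+y\}$ has measure $\lesssim(K+y)^{-m}\le K^{N/2-m}y^{-N/2}$.

(ii) The function $z$ is bounded in $L^{\frac{2N}{N+2h},\infty}$. By interpolation, $\|z\|_r\lesssim\|f\|_Y^\theta$ for $\frac{2N}{N+2h}<r<p$. Take $r=q$, and then $r=\frac{N(q-2)}{2d}$, which lies in this range when $q>q_c$.

(iii) Use Hölder's inequality near the origin, the decay of the weight at infinity, and Rellich's theorem in between. ∎

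We measure concentration at scale $\lambda$ by $\omega_\lambda(f)=\lambda^{-1}\|f\|_{L^2(|x|<\lambda)}$. Note that $\omega_\lambda(f)\lesssim\|f\|_{L^{2^*}(|x|<\lambda)}$. In particular, $\omega_\lambda(f)\to0$ as $\lambda\to0$ for fixed $f\in\dot H^1$.

**Lemma 3.2.** *Let $(f_n)$ be bounded in $H^1$, with $\inf_n\|f_n\|_Y>0$. There is a bounded sequence $\lambda_n>0$ with $\inf_n\omega_{\lambda_n}(f_n)>0$. If $f_n\rightharpoonup0$, then $\lambda_n\to0$.*

*Proof.* On any set $\Omega$, Hölder's inequality gives
$$\||x|^{-h}f\|_{L^p(\Omega)}\le\||x|^{-1}f\|_{L^2(\Omega)}^h\|f\|_{L^{2^*}(\Omega)}^{1-h}.\tag{3.4}$$
On dyadic annuli, the two norms on the right are square summable, by the Hardy inequality and the Sobolev inequality on an annulus. Hence
$$\|f\|_Y^p\lesssim\big(\sup_\lambda\omega_\lambda(f)\big)^{h(p-2)}\|\nabla f\|_2^{p-h(p-2)}.$$
This gives $\lambda_n$. The other claims follow from $\omega_\lambda(f)\le\lambda^{-1}\|f\|_2$ and Rellich's theorem. ∎

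A *weak solution* of (E$_k$) is a bounded, weakly continuous map from an interval into $H^1$ that solves the equation in distributions. Its time derivative is bounded in $H^{-1}$, so it satisfies Duhamel's formula. Pairing $H^1$ with $H^{-1}$ gives
$$\|v(t)-v(t')\|_2\lesssim|t-t'|^{1/2}.\tag{3.5}$$
Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi_R=\chi(\cdot/R)$. Since $F_k(v)\bar v$ is real, $M(v)$ is constant and $|\frac d{dt}\|\chi_Rv\|_2^2|\lesssim R^{-1}\|\chi_Rv\|_2$. Hence
$$\|v(t)\|_{L^2(|x|<R)}\le\|v(t')\|_{L^2(|x|<2R)}+O(|t-t'|/R).\tag{3.6}$$
The constants in (3.5) and (3.6) depend on the $H^1$ bound, but not on $k$.

### 3.2. Concentration requires a large past

**Proposition 3.1.** *Let $v_n$ be weak solutions of (E$_{k_n}$) on $[0,t_n]$, uniformly bounded in $H^1$, with $v_n(0)$ convergent in $H^1$. Let $\lambda_n>0$, and assume one of the following:*

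*(a) $k_n\to\infty$ (the value $\infty$ is allowed), $(t_n)$ is bounded, $\lambda_n\to0$, and $f\in H^1$;*

*(b) $k_n=\infty$, $q>q_c$, $t_n\to\infty$, $(\lambda_n)$ is bounded, and $f=0$.*

*There is $\delta>0$ with the following property. If, for every $L>0$,*
$$\big|\{t\in[0,t_n]:\ t\ge t_n-L\lambda_n^2,\ \|v_n(t)-f\|_Y>\delta\}\big|=o(\lambda_n^2),$$
*then $\omega_{\lambda_n}(v_n(t_n))\to0$. In case (a), $\delta$ depends only on the equation. In case (b), it also depends on the $H^1$ bound.*

*Proof.* We pass to subsequences freely, and show that $D_{\lambda_n}v_n(t_n)\rightharpoonup0$ in $\dot H^1$. If $\lambda_n$ has a positive limit, we may replace it by $1$. So either $\lambda_n\to0$ or $\lambda_n\equiv1$.

**Step 1. The limit equation.** Let $s_n=-t_n/\lambda_n^2$. Put $u_n(t)=D_{\lambda_n}v_n(t_n+\lambda_n^2t)$ on $[s_n,0]$, and $u_n=0$ before $s_n$. On $[s_n,0]$, write the rescaled equation as $i\partial_tu_n=Hu_n-G_n$. Both the $\dot H^1$ bound and (3.5) are invariant under this rescaling.

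We may assume that $s_n\to s_\infty\in[-\infty,0]$ and $k_n\lambda_n^2\to k\in[0,\infty]$. If $s_\infty$ is finite, we are in case (a), and $u_n(s_n)=D_{\lambda_n}v_n(0)\rightharpoonup0$. In all cases, the Arzelà–Ascoli theorem gives $u_n(t)\rightharpoonup u(t)$ in $\dot H^1$ for every $t\le0$. The limit is bounded in $\dot H^1$, satisfies (3.5), and vanishes for $t\le s_\infty$.

By Rellich's theorem, $u$ solves $i\partial_tu=Hu-G(u)$ on $(-\infty,0)$. If $\lambda_n\equiv1$, then $G=F$, and $u$ is bounded in $H^1$. If $\lambda_n\to0$, the subcritical term carries the factor $\lambda_n^\kappa$, so $G(u)=\min\{V_p(u),k\}u$.

Since $D_{\lambda_n}f\rightharpoonup0$, the hypothesis gives $\|u(t)\|_Y\le\delta$ for almost every $t<0$. By weak continuity, this holds for all $t\le0$.

**Step 2. There is no incoming wave.** Fix $\tau>0$ and let $w(t)=u(t)-u(t-\tau)$. By (3.5), $w$ is bounded in $H^1$. We claim that
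$$e^{itH}w(t)\rightharpoonup0\quad\text{in }L^2\text{ as }t\to-\infty.\tag{3.7}$$
This is trivial if $s_\infty$ is finite, so let $s_\infty=-\infty$. Put $w_n(t)=u_n(t)-u_n(t-\tau)$ and $\psi_n(t)=e^{-i(t-s_n)H}u_n(s_n)$. For $\phi\in C_c^\infty$, $t<-1$ and $n$ large, Duhamel's formula gives
$$\begin{aligned}\langle e^{itH}w_n(t),\phi\rangle={}&\langle\psi_n(0)-\psi_n(-\tau),\phi\rangle+i\int_{s_n}^{s_n+\tau}\langle G_n(s),e^{-isH}\phi\rangle\,ds\\&+i\int_{s_n+\tau}^t\langle G_n(s)-G_n(s-\tau),e^{-isH}\phi\rangle\,ds.\end{aligned}$$

For fixed $t'$, the function $\psi_n(t')$ is the image under $D_{\lambda_n}$ of $e^{-i(t_n+\lambda_n^2t')H}v_n(0)$. In case (a), the latter functions lie in a compact subset of $H^1$, and $\lambda_n\to0$. In case (b), they tend to $0$ in $X$. So the first term tends to $0$.

Take any $K>0$ in case (a), and $K=0$ in case (b). By Lemma 3.1, the rescaled potential $V$ is at most $W_n+K\lambda_n^2$, with $\|W_n\|_*\le C_K$. Also $\|u_n\|_2\lesssim\lambda_n^{-1}$. By (3.1), the second term is $O(C_K|s_n|^{-1}+K\lambda_n)$, which tends to $0$.

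The functions $w_n$ are uniformly bounded in $H^1$. By (3.1) and (3.3), the third term is
$$\lesssim_{\tau,\phi}C_K|t|^{1-\nu}+K\lambda_n^2|s_n|=C_K|t|^{1-\nu}+Kt_n.$$
Let $n\to\infty$, then $t\to-\infty$, and finally $K\to0$ in case (a). This proves (3.7).

**Step 3. The limit vanishes.** The function $w$ solves $i\partial_tw=Hw-\Gamma$, with $\Gamma(t)=G(u(t))-G(u(t-\tau))$. By (3.3) and Lemma 3.1, $\|\Gamma\|_{X^*}\lesssim\delta^\theta\|w\|_X$. For $\delta$ small, (3.2) therefore gives
$$\|w\|_{L^\infty([t_0,0];L^2)\cap L^2([t_0,0];X)}\lesssim\|w(t_0)\|_2\qquad\text{for all }t_0<0.\tag{3.8}$$
The absorption is legitimate because $w$ is bounded in $X$.

The right side of (3.8) is bounded, so $\Gamma\in L^2((-\infty,0];X^*)$. By (3.2), $e^{itH}w(t)$ then converges strongly in $L^2$ as $t\to-\infty$. Its limit is $0$ by (3.7). Letting $t_0\to-\infty$ in (3.8) yields $w=0$.

As $\tau$ is arbitrary, $u$ does not depend on $t$, and $Hu=G(u)$. Testing with $u$ gives $A(u)\lesssim\delta^\theta A(u)$. Hence $u=0$ if $\delta$ is small. ∎

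**Corollary 3.1.** *Let $v_n,k_n,t_n,f,\delta$ be as in case (a). If $\|v_n(t)-f\|_Y\le\delta$ on $[0,t_n]$ and $v_n(t_n)\rightharpoonup g$ in $H^1$, then $v_n(t_n)\to g$ in $Y$.*

*Proof.* Otherwise, apply Lemma 3.2 to a subsequence of $v_n(t_n)-g$. It gives $\lambda_n\to0$ with $\liminf\omega_{\lambda_n}(v_n(t_n))>0$, contradicting Proposition 3.1. ∎

## 4. The Cauchy problem

Write $F_k(f)=g_k(x,|f|)f$, and put
$$\mathcal G_k(x,y)=\int_0^yg_k(x,s)s\,ds,\qquad\mathcal E^k(f)=\tfrac12A(f)-\int\mathcal G_k(x,|f|).$$
For $k<\infty$, the map $F_k$ is globally Lipschitz on $L^2$. By [3, Theorem 3.3.1], (E$_k$) has a unique global solution in $C(\mathbb R;H^1)$ for every datum in $H^1$. This solution conserves $M$ and $\mathcal E^k$.

By Lemma 3.1(ii), bounds on $M$, $\mathcal E^k$ and $\|\cdot\|_Y$ imply a bound in $H^1$, uniformly in $k$. Moreover, if $f_n\to f$ in $L^2$-bounded subsets of $Y$ and $k_n\to\infty$, then
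$$\int\mathcal G_{k_n}(x,|f_n|)\to\tfrac\beta qB(f)+\tfrac1p\|f\|_Y^p.\tag{4.1}$$
We call a weak solution of (1.1) *regular* if it is continuous with values in $Y$.

**Proof of Theorem 2.1.** Let $\delta$ be as in case (a) of Proposition 3.1.

**Step 1. A uniform time.** We claim that there are $T,\eta,k_0>0$ such that every solution of (E$_k$) with $k_0\le k<\infty$ and $\|v(0)-v_0\|_{H^1}\le\eta$ satisfies $\|v(t)-v_0\|_Y\le\delta$ on $[0,T]$.

Otherwise, there are solutions $v_n$ with $k_n\to\infty$ and $v_n(0)\to v_0$, and first times $t_n\to0$ at which $\|v_n(t_n)-v_0\|_Y=\delta$. They are uniformly bounded in $H^1$ on $[0,t_n]$, so $v_n(t_n)\rightharpoonup v_0$ by (3.5). This contradicts Corollary 3.1.

**Step 2. Existence.** Let $\varphi_n\to\varphi$ in the ball of Step 1, let $k_n\to\infty$ be finite, and let $v_n$ be the corresponding solutions. By (3.5), a subsequence converges weakly at each time to a weak solution $v$ of (1.1) on $[0,T]$.

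If $t_n\to t$, then $v_n(t_n)\rightharpoonup v(t)$, so $v_n(t_n)\to v(t)$ in $Y$ by Corollary 3.1. Hence $v$ is regular, and $v_n\to v$ in $C([0,T];Y)$. By (4.1) and weak lower semicontinuity, $\mathcal E(v(t))\le\mathcal E(\varphi)$.

**Step 3. Uniqueness of regular solutions.** Let $v$ be regular on a compact interval, and let $z=|x|^{-h}v$. Then $z(t)$ ranges in a compact subset of $L^p$, and
$$V_p(v)\le|x|^{-2h}|z|^{p-2}\mathbf 1_{\{|z|>R\}}+R^{p-2}|x|^{-2h}.$$
Choose $R$ large, and treat the last term as in Lemma 3.1(i). For every $\varepsilon>0$, we obtain $V(v(t))\le W(t)+K_\varepsilon$ with $\|W(t)\|_*\le\varepsilon$.

Suppose two regular solutions agree at a point of an interval $J$. By (3.2) and (3.3), their difference satisfies
$$\|w\|_{L^\infty L^2\cap L^2X}\lesssim(\varepsilon+K_\varepsilon|J|)\|w\|_{L^\infty L^2\cap L^2X}\quad\text{on }J.$$
Thus $w=0$ on short intervals, and hence everywhere.

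**Step 4. Conservation and continuity.** Let $v$ be regular. Apply Steps 1–3 at any time $t_0$, forward and backward. They show that $t_0$ is a local maximum point of $\mathcal E(v(\cdot))$. This function is also lower semicontinuous, so it is continuous. A continuous function on an interval for which every point is a local maximum point is constant. Hence $A(v(\cdot))$ is continuous, and $v$ is continuous in $H^1$.

In Step 2, conservation and (4.1) now give convergence of $A(v_n(t_n))$ and $M(v_n(t_n))$ to the values at $v(t)$. By uniqueness, the whole sequence converges to $v$ in $C([0,T];H^1)$. Since $\varphi_n$ and $k_n$ were arbitrary, a diagonal argument gives continuous dependence on $\varphi$. Finally, the time $T$ of Step 1 can be chosen uniformly near any compact subset of $H^1$. Iteration completes the proof. ∎

Step 4 also applies on closed intervals, which gives a continuation criterion:
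$$\text{if }v\text{ is bounded and }T^*<\infty,\text{ then }v(t)\text{ has no limit in }Y\text{ as }t\to T^*.\tag{4.2}$$

## 5. Bounded solutions

### 5.1. The regular part and the free wave

Let $v$ be bounded. We treat both parts of Theorem 2.2 together, and call them the *finite* and the *infinite* case.

In the finite case, (3.5) gives the limit $v^*$. Put $v^\circ(t)=v^*$, $\rho_\infty=0$ and $\mathcal E_\infty=\mathcal E(v_0)-\mathcal E(v^*)$.

In the infinite case, (3.1) and Lemma 3.1 give, for $\phi\in C_c^\infty$,
$$\tfrac d{dt}\langle e^{itH}v(t),\phi\rangle=i\langle F(v(t)),e^{-itH}\phi\rangle=O(t^{-\nu}).$$
So the weak limit $v_+$ exists. Put $v^\circ(t)=e^{-itH}v_+$, which tends to $0$ in $X$.

In both cases, let $r=v-v^\circ$. Then
$$M(r(t))\to\rho_\infty^2,\qquad\mathcal E(r(t))\to\mathcal E_\infty\qquad(t\to T^*).\tag{5.1}$$
For the quadratic terms, this follows from weak convergence. For the other terms, use the Brezis–Lieb lemma and Lemma 3.1(iii) in the finite case. In the infinite case, use $\|v^\circ(t)\|_Y\to0$ and Lemma 3.1(ii).

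**Lemma 5.1.** *If $\|r(t)\|_Y\to0$ as $t\to T^*$, then $T^*=\infty$ and $v$ scatters.*

*Proof.* The finite case is excluded by (4.2). So $\|v(t)\|_Y\to0$, and Lemma 3.1 gives
$$\|V(v(t))\|_*\to0,\qquad\|H^{-1/2}F(v(t))\|_2\to0,\qquad A(v(t))\to2\mathcal E(v_0).$$
For $t_0$ large, (3.2) yields $v\in L^2([t_0,\infty);X)$. Hence $e^{itH}v(t)\to v_+$ in $L^2$. It remains to show that $2\mathcal E(v_0)\le A(v_+)$.

For $j\ge0$, put
$$w_j(t)=v(t+2^{-j})-v(t),\qquad d_j^2=2^j\int_{t_0}^{t_0+1}\|w_j(t)\|_2^2\,dt.$$
Locally in time, $v\in L^2_tH^1\cap H^1_tH^{-1}\subset H^{1/2}_tL^2$. Plancherel's theorem in $t$ then gives $\sum_jd_j^2<\infty$. As in (3.8), $\|w_j(t)\|_2\lesssim\|w_j(t')\|_2$ for $t\ge t'\ge t_0$. Therefore $2^j\|w_j(t)\|_2^2\lesssim d_j^2$ for $t\ge t_0+1$.

Let $\Pi_j$ be the spectral projection of $H$ on $[2^j,2^{j+1})$. Since $|e^{-iy}-1|\gtrsim1$ for $y\in[1,2]$, Duhamel's formula gives
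$$A(\Pi_jv(t))\lesssim2^j\|(e^{-i2^{-j}H}-1)\Pi_jv(t)\|_2^2\lesssim d_j^2+2^j\int_t^{t+2^{-j}}\|H^{-1/2}\Pi_jF(v(s))\|_2^2\,ds.$$
Integrate over $t\in[T,T+1]$, sum over $j\ge j_0$, and let $T\to\infty$. The terms containing $F$ disappear. The part of $e^{itH}v(t)$ with spectrum below $2^{j_0}$ converges in $H^1$. Hence
$$2\mathcal E(v_0)\le A(v_+)+O\Big(\sum_{j\ge j_0}d_j^2\Big).$$
Let $j_0\to\infty$. ∎

### 5.2. Localization

We need two estimates, valid for every $q$. First, let $J\subset[0,T^*)$ be a bounded interval, $R'>0$ and $n\ge1$. There is $R\in[R',2^nR']$ such that
$$\Big|\frac1{|J|}\int_JP(\chi_Rv(t))\,dt\Big|\lesssim\frac1n+\frac{4^nR'^2}{|J|}.\tag{5.2}$$
To see this, integrate the virial identity of Lemma A.1 over $J$. Its boundary terms are $O(R^2)$ by Hardy's inequality. Its error term has mean $O(1/n)$ on at least one of $n$ disjoint dyadic annuli.

Second, let $f$ range in a bounded subset of $H^1$, and put $\eta=\||x|^{-1}f\|_{L^2(|x|>R)}$. By (3.4) and $(1-\chi_R)^2\le1-\chi_R^2$,
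$$\|(1-\chi_R)f\|_Y\lesssim\eta^h,\qquad A(f)\ge A(\chi_Rf)+\|\nabla((1-\chi_R)f)\|_2^2-O(\eta).\tag{5.3}$$

**Lemma 5.2.** *There are intervals $J_n\subset[0,T^*)$ with $\inf J_n\to T^*$, and radii $R_n$ with $R_n^2/|J_n|\to0$, such that*
$$\sup_{\inf J_n\le t<T^*}\||x|^{-1}r(t)\|_{L^2(|x|>R_n)}\to0,\qquad\frac1{|J_n|}\int_{J_n}P(\chi_{R_n}r(t))\,dt\to0.\tag{5.4}$$
*In the finite case, $R_n\to0$.*

*Proof.* **The finite case.** Let $J=[T^*-L,T^*)$. By (3.6), for $t\in J$ and $\Lambda>0$,
$$\|v(t)\|_{L^2(|x|<\Lambda\sqrt L)}\le\|v^*\|_{L^2(|x|<2\Lambda\sqrt L)}+O(\sqrt L/\Lambda).$$
The first term on the right is $o(\sqrt L)$ as $L\to0$, and $\Lambda$ may be increased at will. Hence $\sup_J\|r\|_{L^2(|x|<\Lambda\sqrt L)}=o(\sqrt L)$ for each $\Lambda$. Also $\sup_J\|r\|_2\lesssim\sqrt L$ by (3.5). Splitting at $|x|=\Lambda\sqrt L$, we obtain, for every $\varepsilon>0$,
$$\sup_J\||x|^{-1}r\|_{L^2(|x|>\varepsilon\sqrt L)}\to0\qquad(L\to0).$$

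Choose $L_n\to0$ so that this quantity is at most $1/n$ for $\varepsilon=4^{-n}$. Apply (5.2) on $J_n=[T^*-L_n,T^*)$ with $R'=4^{-n}\sqrt{L_n}$. Since $\chi_{R_n}v^*\to0$ in $H^1$, we may replace $v$ by $r$ in (5.2).

**The infinite case.** For fixed $R$, we have $\chi_Rv^\circ(t)\to0$ in $H^1$. By density, it suffices to check this for $v_+\in D(H)$. It then follows from $v^\circ(t)\rightharpoonup0$, Rellich's theorem and
$$A(\chi_Rf)=\operatorname{Re}\langle Hf,\chi_R^2f\rangle+\|f\nabla\chi_R\|_2^2.$$

Apply (5.2) with $R'=n$ and $J_n=[T_n,2T_n]$. Take $T_n\ge n^34^n$ so large that $\|\chi_Rv^\circ(t)\|_{H^1}\le1/n$ for $t\ge T_n$ and $R\in[n,2^nn]$. The first limit in (5.4) holds because $r$ is bounded in $L^2$. ∎

### 5.3. Persistence and return to the Pohozaev set

**Lemma 5.3.** *If $v$ does not scatter, then $\displaystyle\liminf_{n\to\infty}\frac1{|J_n|}\int_{J_n}\|r(t)\|_Y\,dt>0$.*

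*Proof.* Suppose that, along a subsequence, these means are at most $\varepsilon_n^2$, with $0<\varepsilon_n\to0$. Apply the weak-type maximal inequality to $\|r\|_Y\mathbf 1_{J_n}$. It gives a point $\bar t_n$ in the right half of $J_n$ with
$$\int_{\bar t_n-y}^{\bar t_n}\|r(t)\|_Y\,dt\le\varepsilon_ny\qquad\text{for }0<y\le|J_n|/2.\tag{5.5}$$
By continuity, $\|r(\bar t_n)\|_Y\le\varepsilon_n$.

Let $\delta$ be as in Proposition 3.1. By Lemma 5.1, there is $\delta'\in(0,\delta/2]$ with $\limsup_{t\to T^*}\|r(t)\|_Y>\delta'$. Let $t_n>\bar t_n$ be the first time at which $\|r(t_n)\|_Y=\delta'$. Lemma 3.2 gives a bounded sequence $\lambda_n$ with $\omega_{\lambda_n}(r(t_n))\ge c>0$.

By (5.4) and Hardy's inequality, $\omega_{\lambda_n}(r(t_n))\lesssim R_n/\lambda_n+o(1)$. So $\lambda_n\lesssim R_n$. In particular $\lambda_n^2/|J_n|\to0$, and $\lambda_n\to0$ in the finite case.

Fix $L>0$ and consider the interval $[t_n-L\lambda_n^2,t_n]$. After $\bar t_n$, we have $\|r\|_Y\le\delta'$. Before $\bar t_n$, (5.5) shows that $\|r\|_Y>\delta'$ only on a set of measure at most $\varepsilon_nL\lambda_n^2/\delta'$.

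Proposition 3.1 therefore applies, with $f=v^*$ in the finite case and $f=0$ in the infinite case. It gives $\omega_{\lambda_n}(v(t_n))\to0$. In both cases also $\omega_{\lambda_n}(v^\circ(t_n))\to0$. This contradicts the choice of $\lambda_n$. ∎

**Lemma 5.4.** *If $v$ does not scatter, there are $t_n\in J_n$ such that $z_n:=\chi_{R_n}r(t_n)$ satisfies $P(z_n)\to0$ and $\liminf\|z_n\|_Y>0$.*

*Proof.* Put $z(t)=\chi_{R_n}r(t)$ on $J_n$. Let $\tilde P=P$ in the infinite case, and $\tilde P=P_0$ in the finite case. In the finite case, $\sup_{J_n}B(z)\to0$ by Lemma 3.1(iii). So in both cases the mean $\pi_n$ of $\tilde P(z)$ over $J_n$ tends to $0$. It suffices to find $t_n$ with $\tilde P(z(t_n))\to0$ and $\|z(t_n)\|_Y\gtrsim1$.

Let $Z_n$ be the set of $t\in J_n$ with $z(t)\ne0$ and $\tilde P(z(t))\le0$. On this set, Lemma 3.1 gives $A(z)\lesssim\|z\|_Y^\theta A(z)$, so $\|z\|_Y\ge c_0>0$. In particular, $Z_n$ is closed in $J_n$. There are three possibilities.

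- If $Z_n$ is neither empty nor all of $J_n$, take a boundary point. There $\tilde P(z)=0$.
- If $Z_n=J_n$, take a point where $|\tilde P(z)|\le|\pi_n|$.
- If $Z_n$ is empty, then $\tilde P(z)\ge0$ on $J_n$. By Lemma 5.3, (5.3) and (5.4), we have $\|z\|_Y\ge c_1$ on a subset of measure at least $c_1|J_n|$, for some $c_1>0$ and all large $n$. At some point of this subset, $\tilde P(z)\le\pi_n/c_1$. ∎

**Lemma 5.5.** *Let $\rho=0$ or $q>q_c$. Let $(z_n)$ be bounded in $H^1$, with*
$$\limsup M(z_n)\le\rho^2,\qquad P(z_n)\to0,\qquad\liminf\|z_n\|_Y>0.$$
*Then $\liminf\mathcal E(z_n)\ge\ell(\rho)$. If equality holds, then along a subsequence either $z_n$ converges in $H^1$ to a ground state of mass $\rho^2$, or $\ell(\rho)=\mathcal T$ and $z_n-D_{1/\lambda_n}U\to0$ in $\dot H^1$, with $U$ an extremal and $\lambda_n\to0$.*

*Proof.* Pass to a subsequence that realizes the lower limit, with $z_n\rightharpoonup z$, $A(z_n-z)\to\alpha$ and $\|z_n-z\|_Y^p\to\gamma$. By the Brezis–Lieb lemma and Lemma 3.1(iii),
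$$P(z)+\alpha-\gamma=0,\qquad\lim\mathcal E(z_n)=I(z)+\tfrac dN\gamma,\qquad\mathcal S\gamma^{2/p}\le\alpha.$$

**Case 1: $z=0$.** Then $\alpha=\gamma>0$, so $\gamma\ge\mathcal S^{N/2d}$ and $\lim\mathcal E(z_n)\ge\mathcal T\ge\ell(\rho)$. If equality holds throughout, $(z_n)$ is an optimizing sequence for $\mathcal S$. By Lemma 3.2, $D_{\lambda_n}z_n\rightharpoonup U\ne0$ in $\dot H^1$ along a subsequence, with $\lambda_n\to0$. The Brezis–Lieb lemma and the strict concavity of $y\mapsto y^{2/p}$ show that the convergence is strong and that $U$ is an extremal.

**Case 2: $z\ne0$.** Then $q>q_c$ and $I(z)>0$. If $P(z)>0$, then $\gamma>\alpha$, so $\gamma>\mathcal S^{N/2d}$ and $\lim\mathcal E(z_n)>\mathcal T$.

If $P(z)\le0$, the maximum point $\sigma$ of $\Phi_z$ is nonpositive. Since $I$ increases strictly along the fiber,
$$I(z)\ge I(\sigma\star z)=\max\Phi_z\ge\ell(\rho).$$
The first inequality is strict unless $P(z)=0$. By (2.1), the second is strict unless $M(z)=\rho^2$. Thus $\lim\mathcal E(z_n)\ge\ell(\rho)$. Equality forces $P(z)=0$, $M(z)=\rho^2$ and $\gamma=\alpha=0$. Then $z$ is a ground state, and $z_n\to z$ in $H^1$. ∎

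**Proof of Theorem 2.2.** If $v$ scatters, then $\mathcal E_\infty=0<\ell(\rho_\infty)$, and there is nothing to prove. Otherwise, take $t_n$ and $z_n$ from Lemma 5.4. By (5.1), (5.3), (5.4) and Lemma 3.1(ii),
$$\limsup M(z_n)\le\rho_\infty^2,\qquad\mathcal E_\infty\ge\mathcal E(z_n)+\tfrac12\|\nabla(r(t_n)-z_n)\|_2^2-o(1).$$
Lemma 5.5 gives $\mathcal E_\infty\ge\ell(\rho_\infty)$. In the finite case, this reads $\mathcal E(v_0)-\mathcal E(v^*)\ge\mathcal T$.

If equality holds, then $r(t_n)-z_n\to0$ in $\dot H^1$, and Lemma 5.5 describes $z_n$. If the limit is a ground state, then $r(t_n)$ converges in $L^2$ too, because $M(r(t_n))\to\rho_\infty^2$. ∎

## 6. Thresholds and stability

**Proof of Theorem 2.3.** If $M(f)=\rho^2$ and $\sigma(f)=0$, then $\mathcal E(f)\ge\ell(\rho)$. So $\sigma(v(t))$ never vanishes, and keeps its sign.

(i) We first show that $v$ is bounded. If $q\ge q_c$, then $P(v)>0$, and $\frac dN\|v\|_Y^p\le I(v)\le\mathcal E(v_0)$, which suffices. Let $q<q_c$. If $P(v)<0$, then $\sigma_-(v)>0$, so $A(v)<R_0^2$. If $P(v)\ge0$, then
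$$\mathcal E(v_0)\ge\mathcal E(v)-\tfrac1pP(v)\ge\tfrac dNA(v)-\tfrac\beta qB(v).$$
The Caffarelli–Kohn–Nirenberg inequality gives $B(v)\lesssim A(v)^{q\delta_q/2}$, and $q\delta_q<2$. So $v$ is bounded in all cases.

Suppose that $T^*<\infty$. By Theorem 2.2(i), $M(v^*)=\rho^2$ and $\mathcal E(v^*)<\ell(\rho)-\mathcal T$. On the other hand, every $f$ of mass $\rho^2$ with $\sigma(f)\ge0$ satisfies $\mathcal E(f)>\ell(\rho)-\mathcal T$. Indeed, $\mathcal E(f)>0$ if $q\ge q_c$, and $\mathcal E(f)\ge m(\rho)$ if $q<q_c$, by (F2). Hence $\sigma^*:=\sigma(v^*)<0$.

Now $\mathcal E_0(r(t))\to\mathcal E_\infty>0$, and $\mathcal E_0(\sigma^*\star r)\ge e^{2\sigma^*}\mathcal E_0(r)$. By the Brezis–Lieb lemma, as $t\to T^*$,
$$\Phi_{v(t)}(\sigma^*)=\Phi_{v^*}(\sigma^*)+\mathcal E_0(\sigma^*\star r(t))+o(1)\ge\ell(\rho)+o(1).$$
But $\sigma^*<0<\sigma(v(t))$, so (F1) and (F2) give $\Phi_{v(t)}(\sigma^*)\le\max\{0,\mathcal E(v_0)\}<\ell(\rho)$. This contradiction shows that $T^*=\infty$.

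If $q>q_c$, then $\mathcal E_\infty\le\mathcal E(v_0)<\ell(\rho)\le\ell(\rho_\infty)$. So $v$ scatters by Theorem 2.2(ii).

(ii) The function
$$g(\sigma)=e^{-q\delta_q\sigma}\Phi_v'(\sigma)=A(v)e^{(2-q\delta_q)\sigma}-\beta\delta_qB(v)-\|v\|_Y^pe^{(p-q\delta_q)\sigma}$$
has at most one critical point, which is then a maximum. It vanishes at $\sigma(v)$ and is negative to the right of this point, so it decreases there. Therefore
$$\mathcal E(v_0)-\ell(\rho)\ge\int_{\sigma(v)}^0e^{q\delta_q\sigma}g(\sigma)\,d\sigma\ge\frac{P(v)}{q\delta_q}.$$
Thus $P(v(t))\le-c<0$ for all $t$.

Suppose that $v$ is global and bounded. By (5.3), $P(\chi_Rv(t))\le-c/2$ for all $t$ and all large $R$. This contradicts (5.2) when $R'$, $n$ and then $|J|$ are large. (This argument is that of [8].)

Finally, let $|x|v_0\in L^2$ and suppose that $T^*=\infty$. Let $\phi_R$ be defined by $\nabla\phi_R=x\chi_R$ and $\phi_R(0)=0$. Then $\frac d{dt}\int\phi_R|v|^2=2\mathcal M_R$, with $\mathcal M_R$ as in Lemma A.1. Integrating twice and letting $R\to\infty$ gives Glassey's inequality
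$$0\le\tfrac12\||x|v_0\|_2^2+2t\operatorname{Im}\int\bar v_0\,x\cdot\nabla v_0-2ct^2,$$
which fails for large $t$. ∎

**Proof of Theorem 2.4.** (i) We follow the scheme of [4, 14]. Let $M(f_n)\to\rho^2$, $A(f_n)\le R_0^2$ and $\mathcal E(f_n)\to m(\rho)$. We claim that a subsequence converges in $H^1$ to an element of $\mathcal K$.

Assume that $f_n\rightharpoonup f$. Then $\mathcal E(f_n)=\mathcal E(f)+\mathcal E_0(f_n-f)+o(1)$. Since $\limsup A(f_n-f)\le R_0^2$, (F2) gives $\mathcal E_0(f_n-f)\gtrsim A(f_n-f)$ for large $n$. Hence $\mathcal E(f)\le m(\rho)<0$, and $f\ne0$.

Choose $\lambda\le1$ with $M(D_\lambda f)=\rho^2$. By (2.1), $A(D_\lambda f)\le R_0^2$ and $\mathcal E(D_\lambda f)\le\mathcal E(f)$, with strict inequality in the latter if $\lambda<1$. As this energy is negative, $A(D_\lambda f)<R_0^2$, so $\mathcal E(D_\lambda f)\ge m(\rho)$. Therefore $\lambda=1$, $f\in\mathcal K$ and $f_n\to f$ in $H^1$. This proves the claim, and shows that $\mathcal K$ is nonempty and compact.

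For small $\varepsilon$, the closed $\varepsilon$-neighborhood of $\mathcal K$ lies in $\{A<R_0^2\}$. By Section 4, its points have a uniform existence time. If stability failed, solutions with data approaching $\mathcal K$ would therefore reach distance exactly $\varepsilon$ at some times $t_n$. By the conservation laws, their values at $t_n$ would contradict the claim.

(ii) As in [2], for $\sigma>0$ the function $\sigma\star Q$ has energy below $\ell(\rho)$, and $\sigma(\sigma\star Q)<0$. Both conditions are open on $\{M=\rho^2\}$, in which $C_c^\infty$ functions are dense. Apply Theorem 2.3(ii), and let $\sigma\to0$. ∎

## Appendix A. The virial identity

**Lemma A.1.** *Let $v$ be a solution given by Theorem 2.1, and put $\mathcal M_R(t)=\operatorname{Im}\int\chi_R\bar v\,x\cdot\nabla v$. Then $\mathcal M_R$ is locally Lipschitz in $t$, and*
$$|\mathcal M_R'-2P(\chi_Rv)|\lesssim\int_{R<|x|<2R}e(v),\qquad e(v)=|\nabla v|^2+\frac{|v|^2}{|x|^2}+\frac{|v|^q}{|x|^{hq}}+\frac{|v|^p}{|x|^{hp}}.$$

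*Proof.* Let $Z\in C_c^\infty(\mathbb R^N\setminus\{0\};\mathbb R^N)$. First let $v$ solve (E$_k$) with $k<\infty$. Then $G:=\mu|x|^{-2}v+F_k(v)$ is continuous in time with values in $L^2$ near the support of $Z$. Mollification in $x$ justifies the identity
$$\frac d{dt}\operatorname{Im}\int\bar v\,Z\cdot\nabla v=2\operatorname{Re}\int\partial_jZ_l\,\partial_j\bar v\,\partial_lv-\frac12\int|v|^2\Delta\operatorname{div}Z-\operatorname{Re}\int\bar G\,(2Z\cdot\nabla v+v\operatorname{div}Z).$$
After an integration by parts, the last term becomes
$$-2\mu\int\frac{Z\cdot x}{|x|^4}|v|^2+\int\Big[(2\mathcal G_k-g_k|v|^2)\operatorname{div}Z+2Z\cdot\nabla_x\mathcal G_k\Big].$$

By Section 4, every solution of (1.1) is locally in time a limit in $C_tH^1$ of such solutions. We pass to the limit in the integrated identity by dominated convergence. The bracket becomes
$$-\sum_{m\in\{q,p\}}c_m\Big[\Big(1-\frac2m\Big)\operatorname{div}Z+2h\frac{Z\cdot x}{|x|^2}\Big]\frac{|v|^m}{|x|^{hm}},\qquad c_q=\beta,\quad c_p=1.$$

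Take $Z=x(\chi_R-\chi_\varepsilon)$. Where $Z=x$, the full integrand is twice the density of $P(v)$. On the two transition annuli it is $O(e(v))$, uniformly in $\varepsilon$ and $R$. Since $e(v)$ is integrable, the inner annulus contributes nothing as $\varepsilon\to0$. Finally, the density of $P(\chi_Rv)$ is $O(e(v))$ on the outer annulus. ∎
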